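\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[The Hesse-Koszul flow without sign assumption]{The Hesse-Koszul flow converges on every compact Hessian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on an arbitrary compact Hessian manifold the Hesse-Koszul flow exists for all time, and that its normalization converges smoothly, at the optimal exponential rate, to a limit independent of the initial metric. This removes the sign assumption on the first affine Chern class from the convergence theorem of Puechmorel and T\^o. In general the flow collapses along a foliation, and the limit is a transverse twisted Hesse-Einstein metric. The proof rests on a structure theorem: along the complete affine directions of the universal cover, the potential of a Hessian metric is quadratic up to a bounded error.
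\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected $n$-dimensional manifold with a flat torsion-free connection $\na$. A {\sl Hessian metric} on $M$ is a Riemannian metric $g$ that has the form $\na du$ near each point. These metrics are the real counterparts of K\"ahler metrics. The role of the Ricci form is played by the tensor
$$\beta(g)=-\na d\log\det g,$$
computed in affine coordinates, whose class is the first affine Chern class $c_1^a(M)$. On compact manifolds, the real Calabi problem and the Hesse-Einstein equation $\beta(g)=-g$ were solved in the works of Cheng-Yau \cite{CY}, Delano\"e \cite{Del} and Caffarelli-Viaclovsky \cite{CV}. A general reference is Shima's book \cite{Shi}.

\medskip
Mirghafouri-Malek \cite{MM} introduced the analogue of the K\"ahler-Ricci flow, now called the {\sl Hesse-Koszul flow},
\begin{equation}\label{HKF}
\frac{\partial g}{\partial t}=-\beta(g),\qquad g|_{t=0}=g_0,
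\end{equation}
and established short time existence and uniqueness for compact $M$. The metrics $\tilde g(s)=e^{-s}g(e^s-1)$ solve the normalized flow
\begin{equation}\label{NHKF}
\frac{\partial \tilde g}{\partial s}=-\beta(\tilde g)-\tilde g,\qquad \tilde g|_{s=0}=g_0.
\end{equation}
Puechmorel-T\^o \cite{PT} showed that the maximal existence time of \eqref{HKF} is $\sup\{t: [g_0]-tc_1^a(M)>0\}$. Their main convergence theorem states that \eqref{NHKF} converges to the Hesse-Einstein metric if $c_1^a(M)<0$. Their result on a twisted flow gives the convergence of \eqref{HKF} if $c_1^a(M)=0$. Later work has dealt with solitons \cite{Mae,Yin} and with noncompact manifolds \cite{JY}. To our knowledge the remaining case, where $c_1^a(M)$ is neither negative nor zero, has stayed open.

\medskip
In this paper we determine the behavior of the flow with no assumption on $c_1^a(M)$. We begin by observing that singularities never form.

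\begin{theorem}\label{thm:immortal}
On a compact Hessian manifold $(M,\na,g_0)$ of dimension $n$, the flow \eqref{HKF} exists on $[0,\infty)$ and satisfies
\begin{equation}\label{universal}
|\na g|^2_{g}\leq \frac{2n}{t},\qquad |\na^jg|^2_{g}\leq \frac{C(n,j)}{t^{j}}\quad (j\geq 2).
\end{equation}
The constant $2n$ is optimal.
\end{theorem}

This follows quickly from the parabolic form of Calabi's third order computation \cite{Cal}, which Huang-Wang \cite{HW} obtained for entire solutions on $\R^n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M,\na,g_0)$ be a compact Hessian manifold. There are a smooth semi-positive form $g_\infty\in -c_1^a(M)$ depending only on $(M,\na)$, a smooth form $\eta\in[g_0]$ depending only on the class $[g_0]$, and $\delta>0$, such that the solution of \eqref{HKF} satisfies
\begin{equation}\label{expansion}
\|g(t)-t\,g_\infty-\eta\|_{C^j(M)}\leq C_j\,t^{-\delta}\qquad\text{for all } t\geq1,\ j\geq 0.
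\end{equation}
In particular the normalized flow \eqref{NHKF} converges in $C^\infty$ to $g_\infty$, and
$$\tilde g(s)=g_\infty+e^{-s}(\eta-g_\infty)+O(e^{-(1+\delta)s}).$$
\end{theorem}

Thus the rate of convergence is exactly $e^{-s}$ whenever $[g_0]\neq -c_1^a(M)$. We do not determine the best exponent $\delta$ in the remainder.

\medskip
For the K\"ahler-Ricci flow, collapsing is studied by means of the fibration defined by a semi-ample canonical bundle (cf. \cite{ST,FZ,HLT}). Here we have only a foliation, whose leaves need not be compact. By a theorem of Shima \cite{Sh81} (see also \cite{Yag,Shi}), $M=\Omega/\Gamma$, where $\Omega\subset\R^n$ is a convex domain and $\Gamma$ is a discrete group of affine maps. Write
$$\Omega=\R^k\times D,\qquad D\subset\R^m\ \text{ open, convex, containing no line},$$
with coordinates $(x,y)$. The fibers $\R^k\times\{y\}$ project to the leaves, and $\Gamma$ acts on $D$ through a homomorphism $\rho$, whose image may fail to be discrete. See \cite{Liu,Osi} for recent work on the topology and cohomology of these manifolds. The main step towards Theorem \ref{thm:main} is the next result.

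\begin{theorem}\label{thm:structure}
Let $(M,\na,g_0)$ be a compact Hessian manifold and write $g_0=\na du$ on $\Omega$. There are affine maps $B:\R^m\to{\rm Sym}_k(\R)$ and $x_0:\R^m\to\R^k$, with $B>0$ on $D$, such that the function
$$q(x,y)=\tfrac12\big\langle B(y)^{-1}(x-x_0(y)),\,x-x_0(y)\big\rangle$$
has the following properties:
\begin{enumerate}
\item $u-q$ is bounded on $\R^k\times K$ for every compact $K\subset D$;
\item for each $\gamma\in\Gamma$, the function $(u-q)\circ\gamma-(u-q)$ is an affine function of $y$.
\end{enumerate}
\end{theorem}

This may be compared with Shima's description of homogeneous Hessian domains \cite{Sh80}, and with the Liouville theorem of Caffarelli-Li for periodic data \cite{CL2}. We prove it by a blow-down argument in the spirit of \cite{AL,CL2}, with the recurrence of the leaves in place of periodicity.

\medskip
Finally we describe the limit. We put $g_{WP}=-\na d\log\det B\geq0$, by analogy with the Weil-Petersson form in the equation of Song-Tian \cite{ST}.

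\begin{theorem}\label{thm:limit}
In the setting of Theorems \ref{thm:main} and \ref{thm:structure}:
\begin{enumerate}
\item $g_\infty$ is the pull-back of a complete Hessian metric on $D$, and on $D$
$$\beta(g_\infty)=-g_\infty+g_{WP};$$
\item $(M,\tilde g(s))$ converges in the Gromov-Hausdorff sense to $(D,g_\infty)/\overline{\rho(\Gamma)}$;
\item $g_{WP}=0$ if and only if $D$ is a cone;
\item there is a compact Hessian $4$-manifold with $g_{WP}\neq0$.
\end{enumerate}
\end{theorem}

The two cases treated in \cite{PT} are $k=0$ and $m=0$. We count a point as a cone, and empty determinants are equal to $1$.

\section{Preliminary}

\subsection{Hessian metrics and the first affine Chern class}
A symmetric $2$-tensor that is locally of the form $\na du$ is called a {\sl form}. Its {\sl class} is taken modulo $\na d\,C^\infty(M)$. The class $c_1^a(M)=[\beta(g)]$ is independent of $g$. We write $L_gf=\tr_g\na df$. For a Hessian metric the Laplace-Beltrami operator is
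\begin{equation}\label{laplace}
\Delta_gf=L_gf-\tfrac12\langle d\log\det g,df\rangle_g .
\end{equation}
From now on $M$ is compact, and tensors on $M$ are identified with $\Gamma$-invariant tensors on $\Omega$. We fix a compact set $F\subset\Omega$ with $\Gamma F=\Omega$.

\begin{lemma}\label{lem:omori}
Let $g$ be a Hessian metric on $M$. If $f\in C^2(\Omega)$ is bounded and $L_gf\geq f$, then $f\leq0$.
\end{lemma}
\begin{proof}
The manifold $(\Omega,g)$ is complete with bounded curvature. The Omori-Yau principle \cite{Yau} gives a sequence of points along which $f\to\sup f$, $|df|_g\to0$ and $\limsup\Delta_gf\leq0$. Since $L_g-\Delta_g$ is a bounded vector field, $\sup f\leq 0$.
\end{proof}

\subsection{The universal cover}
Each $\gamma\in\Gamma$ preserves the set of directions of lines in $\Omega$, so
$$\gamma(x,y)=(A_\gamma x+b_\gamma(y),\rho_\gamma y),$$
where $A_\gamma\in GL_k(\R)$, the map $b_\gamma$ is affine, and $\rho_\gamma=\rho(\gamma)$ belongs to the group $\Aut(D)$ of affine automorphisms of $D$. The action of $\rho(\Gamma)$ on $D$ is cocompact. The determinant of an affine map means that of its linear part.

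Let $W$ be the space of affine functions on $\R^m$, and let $W_+$ be the cone of those that are positive on $D$. It has nonempty interior because $D$ contains no line. The Koszul-Vinberg function
$$\phi_0(y)=2\log\int_{W_+}e^{-\ell(y)}\,d\ell$$
is smooth on $D$ and satisfies
\begin{equation}\label{KV}
h:=\na d\phi_0>0,\qquad \phi_0\circ\sigma=\phi_0-2\log|\det\sigma|\quad(\sigma\in\Aut(D)).
\end{equation}
So $\Aut(D)$ preserves the metric $h$. It follows that $\{\sigma\in \Aut(D):\sigma K\cap K\neq\emptyset\}$ is compact for every compact $K\subset D$.

\subsection{Monge-Amp\`ere equations}
We need three known results.

\begin{theorem}[\cite{CY,CV}, see also \cite{PT}]\label{thm:CY}
Let $(M,\na,g)$ be a compact Hessian manifold and $f\in C^\infty(M)$. There is $\psi\in C^\infty(M)$ with $g+\na d\psi>0$ and $\det(g+\na d\psi)=e^{\psi+f}\det g$.
\end{theorem}

\begin{theorem}[J\"orgens, Calabi, Pogorelov, Caffarelli; see \cite{CL1}]\label{thm:JCP}
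A convex function on $\R^k$ whose Monge-Amp\`ere measure is a positive constant multiple of Lebesgue measure is a quadratic polynomial.
\end{theorem}

\begin{theorem}[Caffarelli \cite{Ca1,Ca2}, see also \cite{Gut}]\label{thm:sections}
Let $w$ be smooth and convex on $\R^k$, with $\Lambda^{-1}\leq\det\na dw\leq\Lambda$ and $w(0)=\min w=0$. There are $C$ and $\frac12<\theta_1<\theta_2<1$, depending only on $k$ and $\Lambda$, such that for all $H>0$ the sections $\Sigma_H=\{w\leq H\}$ satisfy
$$C^{-1}\leq H^{-k/2}|\Sigma_H|\leq C,\qquad -\Sigma_H\subset C\Sigma_H,\qquad \theta_1\Sigma_H\subset \Sigma_{H/2}\subset\theta_2\Sigma_H.$$
\end{theorem}

In this situation John's lemma gives linear maps $T_H$ with $\det T_H=H^{k/2}$ such that $T_H^{-1}\Sigma_H$ lies between two fixed balls centered at $0$. The function $w_H=H^{-1}w\circ T_H$ has the same determinant bounds as $w$. Iterating the last two inclusions, we find $\alpha>0$ and $C$, independent of $H$, with
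\begin{equation}\label{growth}
C^{-1}|p|^{1+\alpha}-C\leq w_H(p)\leq C(1+|p|)^{1/\alpha}\qquad (p\in\R^k).
\end{equation}
In particular $w$ grows superlinearly. Since the sets $\Sigma_H$ exhaust $\R^k$, we also have $\|T_H^{-1}\|\to0$ as $H\to\infty$.

\section{Existence of the flow for all time}
Let $g(t)$ solve \eqref{HKF} on its maximal interval $[0,T)$. Put $\Box=\partial_t-L_g$ and $S_j=|\na^jg|_g^2$.

\subsection{Third order estimate}
The following pointwise inequality is due to Huang-Wang \cite[Section 2]{HW}, who use a different time scale. We recall the computation.

\begin{lemma}\label{lem:calabi}
We have $\Box S_1\leq-\frac1{2n}S_1^2$.
\end{lemma}
\begin{proof}
Locally $g=\na du$ with $\partial_tu=\log\det(u_{ij})$. Work at a point where $u_{ij}=\delta_{ij}$, and set
$$X_{ijkl}=u_{ijp}u_{klp},\qquad a=|X|^2,\qquad b=X_{ijkl}X_{ikjl},\qquad c=u_{ijkl}X_{ijkl}.$$
Differentiating the equation gives $\Box u^{ij}=-u_{ipq}u_{jpq}$ and $u_{ijk}\Box u_{ijk}=2b-3c$. The product rule applied to $S_1=u^{ip}u^{jq}u^{kr}u_{ijk}u_{pqr}$ yields
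$$\Box S_1=-3a+2(2b-3c)-6b+12c-2S_2.$$
The tensor $Y_{ijkl}=X_{ijkl}+X_{ikjl}+X_{iljk}$ has $|Y|^2=3a+6b$, so this reads
$$\Box S_1=-2\,|\na^2g-\tfrac12Y|^2-\tfrac32a+b.$$
By the Cauchy-Schwarz inequality, $b\leq a$ and $a=\sum_{p,q}(u_{ijp}u_{ijq})^2\geq S_1^2/n$.
\end{proof}

\subsection{Higher estimates and proof of Theorem \ref{thm:immortal}}
Lemma \ref{lem:calabi} and the maximum principle give $S_1\leq 2n/t$. On $(\R_{>0}/2^{\mathbb Z})^n$ the metrics $2(t+\epsilon)\sum (dx^i/x^i)^2$ solve the flow and have $S_1=2n/(t+\epsilon)$, so the constant is optimal.

We bound $S_j$ for $j\geq2$ by induction, using Bernstein's method. By the scaling $g\mapsto\lambda^{-1}g(\lambda t)$ it suffices to work at $t=1<T$, knowing that $S_1,\dots,S_{j-1}\leq C$ on $[\frac12,1]$. Differentiating the equation, we have for each $i\geq1$
$$\Box S_i\leq-2S_{i+1}+C\,|\na^ig|\sum|\na^{i_1}g|\cdots|\na^{i_r}g|,$$
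where the sum runs over $r\geq2$ and positive integers with $i_1+\dots+i_r=i+2$. Hence on $[\frac12,1]$
\begin{gather*}
\Box S_{j-1}\leq-S_j+C,\qquad \Box S_j\leq-S_{j+1}+C(1+S_j^{3/2}),\\
|dS_{j-1}|\,|dS_j|\leq C(1+S_j^{3/2})+C(1+S_j)S_{j+1}^{1/2}.
\end{gather*}
For a large constant $A$, the function $Z=(A+S_{j-1})S_j$ therefore satisfies
$$\Box Z\leq-\tfrac12S_j^2+C(1+S_j^{3/2})\leq -cZ^2+C',$$
with positive constants depending only on $n$ and $j$. Comparison with the corresponding ordinary differential equation bounds $Z$ at $t=1$, whatever its values at $t=\frac12$. This proves \eqref{universal} on $(0,T)$.

Suppose that $T<\infty$. By \eqref{universal}, $|\partial_tg|_g$ is bounded on $[T/2,T)$, so the metrics $g(t)$ are uniformly equivalent there. Then all the tensors $\na^jg$ and $\partial_t\na^jg$ are bounded with respect to $g_0$. Thus $g(t)$ converges smoothly to a Hessian metric as $t\to T$, and the flow can be continued. Hence $T=\infty$. \qed

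\section{The potential along the leaves}\label{sec:structure}
This section contains the proof of Theorem \ref{thm:structure}, which does not use the flow. We may assume $k\geq1$. Fix $y_0\in D$ and put $z_0=(0,y_0)$. Adding to $u$ an affine function with $x$-gradient $c$ only replaces $x_0$ by $x_0-Bc$ in the conclusion. So we assume that $u$ and $du$ vanish at $z_0$. Since $g_0$ is invariant,
\begin{equation}\label{cocycle}
u(\gamma(x,y))=u(x,y)+\langle c_\gamma,x\rangle+d_\gamma(y),\qquad c_\gamma\in\R^k,\quad d_\gamma\in W.
\end{equation}

\subsection{Estimates for the holonomy}

\begin{lemma}\label{lem:holonomy}
There is a homomorphism $\gamma\mapsto\bar A_\gamma\in GL_k(\R)$ such that $\bar A_\gamma$ and $A_\gamma$ have the same characteristic polynomial, and such that $\{\bar A_\gamma:\rho_\gamma y_0\in K\}$ is relatively compact in $GL_k(\R)$ for every compact $K\subset D$.
\end{lemma}
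\begin{proof}
For $z\in\Omega$ and $H>0$, consider the symmetric convex body
$$E_H(z)=\{\xi\in\R^k\times\{0\}: u(z+\xi)+u(z-\xi)-2u(z)\leq H\}.$$
By \eqref{cocycle}, $E_H(\gamma z)=A_\gamma E_H(z)$. Let $K\ni y_0$ be compact. Choose $\theta\in(0,1)$ so small that $z''=z+\frac{\theta}{1-\theta}(z-z')$ lies in $\Omega$ for all $z,z'\in\R^k\times K$. Then $z=\theta z'+(1-\theta)z''$. For $\xi\in E_H(z')$, convexity gives
$$u(z+\theta\xi)+u(z-\theta\xi)-2u(z)\leq\theta H+2\big(\theta u(z')+(1-\theta)u(z'')-u(z)\big).$$
So $\theta E_H(z')\subset E_H(z)$ when $H$ is large, depending on $z$ and $z'$. In particular, if $\rho_\gamma y_0\in K$, then $\theta A_\gamma^{\pm1}E_H(z_0)\subset E_H(z_0)$ for large $H$.

By John's lemma there is $J_H\in GL_k(\R)$ such that $J_H^{-1}E_H(z_0)$ lies between the centered balls of radii $1$ and $\sqrt k$. Then
$$\limsup_{H\to\infty}\|J_H^{-1}A_\gamma^{\pm1}J_H\|\leq\sqrt k/\theta\qquad\text{if }\rho_\gamma y_0\in K.$$
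As $\Gamma$ is countable, $J_H^{-1}A_\gamma J_H$ converges for every $\gamma$ along a single sequence $H\to\infty$. The limits $\bar A_\gamma$ have the required properties.
\end{proof}

For a compact set $K\subset D$, let $\Gamma_K$ be the set of $\gamma$ such that $\gamma F$ meets $\R^k\times K$. The elements $\rho_\gamma$ with $\gamma\in\Gamma_K$ lie in a compact subset of $\Aut(D)$. By Lemma \ref{lem:holonomy},
\begin{equation}\label{precompact}
\{(\rho_\gamma,\bar A_\gamma):\gamma\in\Gamma_K\}\ \text{ is relatively compact in }\Aut(D)\times GL_k(\R).
\end{equation}
Since $A_\gamma^Tu_{xx}(\gamma z)A_\gamma=u_{xx}(z)$ and $\det A_\gamma=\det\bar A_\gamma$, we obtain
\begin{equation}\label{detbound}
C_K^{-1}\leq\det u_{xx}\leq C_K\qquad\text{on }\R^k\times K.
\end{equation}

\subsection{The partial Legendre transform}
By \eqref{detbound} and \eqref{growth}, each function $u(\cdot,y)$ is superlinear. Hence $(x,y)\mapsto(p,y)=(u_x(x,y),y)$ is a diffeomorphism of $\Omega$ onto $\R^k\times D$, and
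$$v(p,y)=\sup_x\big(\langle p,x\rangle-u(x,y)\big)$$
is smooth. By \eqref{cocycle}, in the new coordinates $\Gamma$ acts by $(p,y)\mapsto(\gamma p,\rho_\gamma y)$, where
$$\gamma p:=A_\gamma^{-T}(p+c_\gamma).$$
Moreover
\begin{equation}\label{vcocycle}
v(\gamma p,\rho_\gamma y)=v(p,y)+\ell_\gamma(p,y),\qquad \ell_\gamma(p,y)=\langle\gamma p,b_\gamma(y)\rangle-d_\gamma(y),
\end{equation}
and $\ell_\gamma$ is affine in each variable separately. The function $w=v(\cdot,y_0)$ satisfies the hypotheses of Theorem \ref{thm:sections}, because $v_{pp}=u_{xx}^{-1}$. The notation $\Sigma_H$, $T_H$, $w_H$ will refer to this function.

The matrix $-v_{yy}=u_{yy}-u_{yx}u_{xx}^{-1}u_{xy}$ represents the metric induced by $g_0$ on the normal bundle of the foliation. By compactness of $M$ it is bounded by $Ch$. Let $a(p)\in W$ be the first order Taylor polynomial of $v(p,\cdot)$ at $y_0$. Then
\begin{equation}\label{almostaffine}
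|v(p,y)-a(p)(y)|\leq C_K\qquad (p\in\R^k,\ y\in K).
\end{equation}
We equip $W$ with the supremum norm over a closed ball $U\subset D$ centered at $y_0$. Since $v(p,y)\geq-u(0,y)$, we have $a(p)\geq-C$ on $U$. As $a(p)$ is affine and $a(p)(y_0)=w(p)$, this gives
\begin{equation}\label{abound}
\|a(p)\|\leq 2w(p)+C.
\end{equation}
By \eqref{vcocycle} and \eqref{almostaffine}, if $\rho_\gamma$ stays in a fixed compact neighborhood of the identity, then
\begin{equation}\label{almostinv}
\|a(\gamma p)\circ\rho_\gamma-a(p)-\ell_\gamma(p,\cdot)\|\leq C\qquad(p\in\R^k).
\end{equation}

\begin{definition}
A sequence $\gamma_j\in\Gamma$ is {\sl recurrent} if $(\rho_{\gamma_j},\bar A_{\gamma_j})$ tends to the identity.
\end{definition}

\begin{lemma}\label{lem:recurrence}
For any $\xi_j\in\R^k$ and any $R_j\to\infty$, there is a recurrent sequence with $|\gamma_j^{-1}\xi_j|\leq R_j$ for all large $j$.
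\end{lemma}
\begin{proof}
Let $\mathcal U$ be a neighborhood of the identity in $\Aut(D)\times GL_k(\R)$. By \eqref{precompact} there is a finite set $I\subset\Gamma$ such that each element of $\Gamma_{\{y_0\}}$ is a product $\gamma\gamma'$ with $(\rho_\gamma,\bar A_\gamma)\in\mathcal U$ and $\gamma'\in I$. So every point of the fiber over $y_0$ is moved into the compact set $IF$ by the inverse of such a $\gamma$. In terms of $p$, for each $\xi\in\R^k$ there is such a $\gamma$ with $|\gamma^{-1}\xi|\leq R(\mathcal U):=\max_{IF}|u_x|$. Now let $\mathcal U$ shrink slowly enough as $j\to\infty$.
\end{proof}

\subsection{Blow-down}

\begin{lemma}\label{lem:blowdown}
Let $H_j\to\infty$, and write $T_j=T_{H_j}$ and $w_j=w_{H_j}$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item $w_j$ converges locally uniformly to a positive definite quadratic form $w_\infty$.
\item Let $\gamma_j$ be recurrent and put $\sigma_j=T_j^{-1}\gamma_jT_j$. If $p_j\to p$ and $\sigma_jp_j\to p'$, then $\sigma_j$ converges to the translation by $p'-p$.
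\item Every translation of $\R^k$ is a limit as in {\rm (2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{growth} we may assume that $w_j$ converges locally uniformly to a convex function $w_\infty\geq0$ with $w_\infty(0)=0$. By weak continuity, its Monge-Amp\`ere measure has a density $f$ with $\Lambda^{-1}\leq f\leq\Lambda$.

Let $\gamma_j$ and $p_j$ be as in (2). We evaluate \eqref{almostinv} at the point $\rho_{\gamma_j}^{-1}y_0$, which tends to $y_0$, and use \eqref{abound}. This shows that $w\circ\gamma_j-w$ differs from an affine function by at most $C+\epsilon_jw$, where $\epsilon_j\to0$. So there are affine functions $\lambda_j$ such that
\begin{equation}\label{wlimit}
w_j\circ\sigma_j-\lambda_j\to w_\infty\quad\text{locally uniformly}.
\end{equation}
Let $N_j$ be the linear part of $\sigma_j$. By \eqref{wlimit}, the second differences
$$w_j(\sigma_jp_j+N_j\xi)+w_j(\sigma_jp_j-N_j\xi)-2w_j(\sigma_jp_j),\qquad|\xi|\leq1,$$
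are bounded. The lower bound in \eqref{growth} then shows that $N_j$ is bounded. The characteristic polynomial of $N_j$ is that of $\bar A_{\gamma_j}^{-1}$, so it tends to $(X-1)^k$. Consequently every limit point $\sigma$ of $(\sigma_j)$ has unipotent linear part and sends $p$ to $p'$, and $w_\infty\circ\sigma-w_\infty$ is affine.

For any $p'\in\R^k$, Lemma \ref{lem:recurrence} with $\xi_j=T_jp'$ and $R_j=\|T_j^{-1}\|^{-1/2}$ provides a recurrent sequence with $\sigma_j^{-1}p'\to0$. So the maps $\sigma$ generate a transitive group of affine maps. They preserve both Lebesgue measure and the Monge-Amp\`ere measure of $w_\infty$. Hence they send a Lebesgue point of $f$ to a Lebesgue point with the same value, and $f$ is constant. Theorem \ref{thm:JCP} now gives (1). The linear part of each $\sigma$ is then orthogonal for $w_\infty$ as well as unipotent, so it is the identity. This proves (2) and (3).
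\end{proof}

A second blow-down improves this asymptotic information to a bounded error. Let $\cP$ be the space of polynomial maps $\R^k\to W$ of degree at most two.

\begin{proposition}\label{prop:quadratic}
There is $Q\in\cP$ such that $a-Q$ is bounded on $\R^k$.
\end{proposition}
\begin{proof}
Put $e(H)=\min_{Q\in\cP}\sup_{\Sigma_H}\|a-Q\|$. This function is nondecreasing, and $e(H)\leq 2H+C$ by \eqref{abound}. If $e$ is bounded, the minimizers are bounded in $\cP$, and any limit point as $H\to\infty$ will do. Suppose then that $e(H)\to\infty$.

\smallskip
{\it Step 1: rescaling.} As $H^{-5/4}e(H)\to0$, we can choose $H_j\geq j$ at which this function is at least half of its supremum over $[j,\infty)$. With $e_j=e(H_j)$ we have
$$e_j\to\infty,\qquad e(RH_j)\leq2R^{5/4}e_j\quad(R\geq1).$$
Pass to a subsequence as in Lemma \ref{lem:blowdown}. Let $Q_j$ be a minimizer for $H_j$ and set
$$f_j=e_j^{-1}(a-Q_j)\circ T_j .$$
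On $\{w_j\leq1\}$, the supremum norm of $f_j$ and its distance to $\cP$ are both equal to $1$. On $\{w_j\leq R\}$, the map $f_j$ is within $2R^{5/4}$ of an element of $\cP$. This element is bounded in terms of $R$, since $\{w_j\leq1\}$ contains a fixed ball. So the maps $f_j$ are locally uniformly bounded.

Let $\gamma_j$ be a recurrent sequence for which $\sigma_j$ converges to a translation. Define linear operators on maps $\R^k\to W$ by $\Theta_jf(p)=f(\sigma_jp)\circ\rho_{\gamma_j}$. They preserve $\cP$. By \eqref{almostinv} there are $P_j\in\cP$ with
\begin{equation}\label{theta}
\Theta_jf_j-f_j=P_j+O(e_j^{-1})\qquad\text{uniformly on }\R^k.
\end{equation}
The left side is locally bounded, so the sequence $P_j$ is bounded in $\cP$.

\smallskip
{\it Step 2: if $p_j\to0$, then $f_j(p_j)-f_j(0)\to0$.} We have $\|a-Q_j\|\leq e_j$ on the sets $\Sigma_{H_j}$, which exhaust $\R^k$, and $a/e_j\to0$ locally uniformly. So $Q_j/e_j$ is bounded in $\cP$, and its limit points are bounded polynomials, that is, constants. Hence the oscillation of $(a-Q_j)/e_j$ on any fixed ball tends to zero. The same is then true on the balls $\{|p|\leq R_j\}$, provided $R_j\to\infty$ slowly enough. We also arrange that $R_j\|T_j^{-1}\|\to0$.

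Apply Lemma \ref{lem:recurrence} to $\xi_j=T_jp_j$, and put $p_j'=\sigma_j^{-1}p_j$. Then $|T_jp_j'|\leq R_j$, so
$$p_j'\to0,\qquad f_j(p_j')-f_j(0)\to0.$$
By Lemma \ref{lem:blowdown}, $\sigma_j$ tends to the identity, and so does the restriction of $\Theta_j$ to $\cP$. For a fixed integer $N$, iteration of \eqref{theta} gives
$$\Theta_j^Nf_j(0)-f_j(0)=\sum_{i=0}^{N-1}\Theta_j^iP_j(0)+o(1)=NP_j(0)+o(1).$$
The left side has norm at most $2+o(1)$. Since $N$ is arbitrary, $P_j(0)\to0$. Evaluating \eqref{theta} at $p_j'$ we get $f_j(p_j)=f_j(p_j')+o(1)=f_j(0)+o(1)$.

\smallskip
{\it Step 3: passage to the limit.} Fix $p\in\R^k$, and choose a recurrent sequence such that $\sigma_j$ tends to the translation by $p$. If $p_j\to p$, then $\sigma_j^{-1}p_j\to0$. So \eqref{theta} and Step 2 give
$$f_j(p_j)=f_j(0)+P_j(0)+o(1).$$
The first two terms on the right do not depend on the sequence $p_j$. Therefore the continuous maps $f_j$ are equicontinuous at $p$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a map $f$.

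By \eqref{theta}, $f(\cdot+p)-f\in\cP$ for every $p$. The third distributional derivatives of $f$ are thus invariant under translations, and $f$ is a polynomial of degree at most three. Let $d(R)$ be its distance to $\cP$ in the supremum norm on $\{w_\infty\leq R\}$. Step 1 gives $d(1)=1$ and $d(R)\leq2R^{5/4}$. But $w_\infty$ is a quadratic form, so $d(R)=R^{3/2}d(1)$ by homogeneity of the cubic part of $f$. This is a contradiction for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
By Proposition \ref{prop:quadratic} and \eqref{almostaffine}, there are affine maps $B$ and $x_0$ such that $v-V$ is bounded on each $\R^k\times K$, where
$$V(p,y)=\tfrac12\langle B(y)p,p\rangle+\langle x_0(y),p\rangle .$$
For $y\in D$ the function $v(\cdot,y)$ is superlinear, being the Legendre transform of a finite convex function. Hence $B(y)>0$. The Legendre transform of $V(\cdot,y)$ is $q(\cdot,y)$. Since the Legendre transform preserves uniform distances between convex functions, we get (1).

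The function $V(\gamma p,\rho_\gamma y)-V(p,y)-\ell_\gamma(p,y)$ is polynomial in $p$ and affine in $y$. By \eqref{vcocycle} it is bounded in $p$ for each $y\in D$, so it equals $\lambda_\gamma(y)$ for some $\lambda_\gamma\in W$. Taking Legendre transforms, we find that $q$ satisfies \eqref{cocycle} with $d_\gamma-\lambda_\gamma$ in place of $d_\gamma$. Thus
\begin{equation}\label{lambda}
(u-q)\circ\gamma-(u-q)=\lambda_\gamma(y),
\end{equation}
which is (2). \qed

\section{Twisted Hesse-Einstein metrics}\label{sec:HE}
We now construct the forms $g_\infty$ and $\eta$. After the affine change of coordinates $x\mapsto x-x_0(y)$ we have $x_0=0$. Functions and forms on $D$ are identified with their pull-backs to $\Omega$.

By Theorem \ref{thm:structure}, the {\sl semi-flat form} $\omega=\na dq$ descends to $M$. In terms of $p=B(y)^{-1}x$ we have
$$\omega=\langle B\,dp,dp\rangle,\qquad B\,dp=dx-(dB)p.$$
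If $g'$ is a metric on $D$, then $\omega+g'$ is block diagonal in the unimodular coframe $(B\,dp,dy)$. So it is a metric on $\Omega$, and
\begin{equation}\label{block}
\det(\omega+g')=\frac{\det g'}{\det B},\qquad L_{\omega+g'}f=L_{g'}f\quad\text{for }f=f(y).
\end{equation}
The invariance of $\omega$ gives $B(\rho_\gamma y)=A_\gamma B(y)A_\gamma^T$. We shall use two families of affine automorphisms of $\Omega$,
$$\Phi_c(x,y)=(x+B(y)c,\,y)\quad(c\in\R^k),\qquad \Psi_\tau(x,y)=(\sqrt\tau\,x,\,y)\quad(\tau>0).$$
They satisfy $\Phi_c^*\omega=\omega$ and $\Psi_\tau^*\omega=\tau\omega$. The maps $\Phi_c$ have determinant one and act transitively on each fiber.

\subsection{Existence}

\begin{proposition}\label{prop:HE}
There is a unique $\phi\in C^\infty(D)$ such that $\na d\phi>0$ and
\begin{equation}\label{THE}
\det\na d\phi=e^\phi\det B,\qquad \phi\circ\rho_\gamma=\phi-2\log|\det\gamma|\quad(\gamma\in\Gamma).
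\end{equation}
\end{proposition}
\begin{proof}
By \eqref{KV}, the function $\phi_1=\phi_0-\log\det B$ satisfies the second condition. Also $\na d\phi_1\geq h$, since $\log\det$ is concave. So $G_1'=\omega+\na d\phi_1$ is a Hessian metric on $M$, and $\phi_1-\log\det G_1'$ is a function on $M$. Theorem \ref{thm:CY} gives $\psi\in C^\infty(M)$ with
$$G:=G_1'+\na d\psi>0,\qquad\det G=e^{\phi_1+\psi}.$$
On $\Omega$, the function $\psi\circ\Phi_c$ solves the same equation. Hence the bounded function $f=\psi\circ\Phi_c-\psi$ satisfies
$$f=\log\frac{\det(G+\na df)}{\det G}\leq L_Gf.$$
By Lemma \ref{lem:omori}, $\psi\circ\Phi_c\leq\psi$ for all $c$. So $\psi$ depends only on $y$, and $\phi=\phi_1+\psi$ solves \eqref{THE} by \eqref{block}.

The difference of two solutions is $\rho(\Gamma)$-invariant, so it attains its extrema on $D$. By the equation, its maximum is nonpositive and its minimum is nonnegative.
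\end{proof}

We define $g_\infty=\na d\phi$. It is a complete metric on $D$, because it is invariant under a cocompact group. The Hessian metric $G=\omega+g_\infty$ on $M$ has $\det G=e^\phi$. Therefore $\beta(G)=-g_\infty$, and $g_\infty\in-c_1^a(M)$.

\subsection{Independence of the initial metric}
The map $B$ depends on $g_0$, but its determinant is rigid.

\begin{lemma}\label{lem:rigid}
Let $B,B':\R^m\to{\rm Sym}_k(\R)$ be affine maps that are positive definite on $D$. If $\det B/\det B'$ is $\rho(\Gamma)$-invariant, then it is constant.
\end{lemma}
\begin{proof}
Write $\det B/\det B'=P_1/P_2$, where $P_1$ and $P_2$ are coprime factors of $\det B$ and $\det B'$, positive on $D$. By cocompactness, $C^{-1}P_2\leq P_1\leq CP_2$ on $D$. By coprimality, $P_i\circ\rho_\gamma$ is a constant multiple of $P_i$. Put $P=P_1P_2$. Then the form $\nu=-\na d\log P$ on $D$ is invariant.

For $y\in D$ and $\xi\in\R^m$, the polynomials $t\mapsto\det B(y+t\xi)$ and $t\mapsto\det B'(y+t\xi)$ have only real roots. So $P(y+t\xi)=P(y)\prod(1+\mu_it)$ with $\mu_i\in\R$. As in \cite{Gul},
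$$\nu(\xi,\xi)=\sum\mu_i^2\geq0,\qquad|\na\nu(\xi,\xi,\xi)|=2\Big|\sum\mu_i^3\Big|\leq2\nu(\xi,\xi)^{3/2}.$$
Polarization gives $|\na\nu(\xi',\xi,\xi)|\leq C\nu(\xi',\xi')^{1/2}\nu(\xi,\xi)$. By Gronwall's lemma, the kernel $N$ of $\nu$ does not depend on the point. The polynomial $P$ is invariant under translation by $N$, and hence so are its factors $P_1$ and $P_2$.

The open convex set $D'=D+N$ is $\rho(\Gamma)$-invariant. By cocompactness there is $\epsilon>0$ such that $y+\xi\in D'$ whenever $y\in D$ and $\nu_y(\xi,\xi)<\epsilon$. By $N$-invariance the same holds for $y\in D'$. Suppose that $P(y_*)\neq0$ at a point $y_*\in\partial D'$. Then $\nu$ is bounded near $y_*$, and we get $y_*\in D'$, which is absurd. So $P=0$ on $\partial D'$. Since $P_1$ and $P_2$ are comparable on $D'$, both vanish on $\partial D'$.

The common zero set of two coprime polynomials has codimension at least two, whereas $\partial D'$ is either empty or of codimension one. Hence $D'=\R^m$, and $P$ has no zeros. Then all the $\mu_i$ vanish, so $P$ is constant.
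\end{proof}

If $B$ and $B'$ come from two Hessian metrics on $M$, both determinants are multiplied by $(\det A_\gamma)^2$ under $\rho_\gamma$. By Lemma \ref{lem:rigid} and Proposition \ref{prop:HE}, the corresponding functions $\phi$ differ by a constant. So $g_\infty$ depends only on $(M,\na)$.

\subsection{The second term of the expansion}

\begin{proposition}\label{prop:eta}
There are $\chi\in C^\infty(D)$ and $\mu\in\R$ such that $u-q-\chi$ is $\Gamma$-invariant and $L_{g_\infty}\chi=\mu$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:structure}, $\chi_0(y)=\sup_x(u-q)(x,y)$ is a locally bounded Borel function. By \eqref{lambda} it satisfies $\chi_0\circ\rho_\gamma-\chi_0=\lambda_\gamma$. We regularize it by
$$\chi_1(y)=\int_{\R^m}\chi_0(y+\xi)\,\zeta\big(h_y(\xi,\xi)\big)\sqrt{\det h_y}\,d\xi,$$
where $\zeta$ is smooth and $\int\zeta(|\xi|^2)\,d\xi=1$. By cocompactness, the support of $\zeta$ can be taken so small that only points of $D$ occur. This operation commutes with $\rho(\Gamma)$ and fixes affine functions. So $\chi_1$ is smooth, $u-q-\chi_1$ is $\Gamma$-invariant, and $L_G\chi_1$ is a function on $M$.

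Let $X$ be the closed subspace of the H\"older space $C^{1/2}(M)$ formed by the functions whose lifts depend only on $y$. The operator $\mathcal K=(1-L_G)^{-1}$ is compact on $C^{1/2}(M)$. If $f\in X$, Lemma \ref{lem:omori} applies to $\pm((\mathcal Kf)\circ\Phi_c-\mathcal Kf)$, so $\mathcal Kf\in X$. Thus $1-\mathcal K=-L_G\mathcal K$ has index zero on $X$. By the maximum principle, its kernel consists of the constants and its range does not contain $1$. Hence $L_G\chi_1=-L_G\mathcal Kf+\mu$ for some $f\in X$ and $\mu\in\R$. We take $\chi=\chi_1+\mathcal Kf$, which is smooth by elliptic regularity, and use \eqref{block}.
\end{proof}

We define $\eta=\omega+\na d\chi$. It is a form on $M$ in the class $[g_0]$.

\section{Convergence of the flow}
In this section we prove Theorems \ref{thm:main} and \ref{thm:limit}. We write $G_t=\omega+tg_\infty$.

\subsection{Reduction to a scalar equation and $C^0$ estimate}
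Put
$$\hat g(t)=\eta+tg_\infty=G_t+\na d\chi.$$
The form $\na d\chi$ on $D$ is invariant, so $\pm\na d\chi\leq Cg_\infty$. Hence there is $t_0\geq1$ such that $\hat g(t)\geq\frac12G_t$ for $t\geq t_0$. By \eqref{block}, \eqref{THE} and Proposition \ref{prop:eta},
$$\log\det\hat g(t)=\phi+m\log t+\frac\mu t+E(t),$$
where
$$E(t)=\log\det\big(I+t^{-1}g_\infty^{-1}\na d\chi\big)-t^{-1}\tr_{g_\infty}\na d\chi=O(t^{-2})$$
is an invariant function of $y$.

We have $\partial_t(g-\hat g)=\na d(\log\det g-\phi)$, and $\log\det g-\phi$ is a function on $M$. Since $\eta\in[g_0]$, we can write $g=\hat g+\na d\f$ for $t\geq t_0$, where $\f(t)\in C^\infty(M)$ solves
\begin{equation}\label{PMA}
\frac{\partial\f}{\partial t}=\log\frac{\det(\hat g+\na d\f)}{\det\hat g}+E(t).
\end{equation}
As $t^{-2}$ is integrable, the maximum principle gives
\begin{equation}\label{C0}
|\f|\leq C\qquad\text{on }[t_0,\infty)\times M.
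\end{equation}

\subsection{$C^2$ and higher order estimates}
We undo the collapsing by stretching the fibers, as is done for torus fibrations in \cite{GTZ,FZ}. For $\tau\geq t_0$ and $t\in[1,4]$ set
$$g^\tau(t)=\tau^{-1}\Psi_\tau^*g(\tau t),\qquad\hat g^\tau(t)=G_t+\tau^{-1}\na d\chi,\qquad\f^\tau(t)=\f(\tau t)\circ\Psi_\tau .$$
Then $g^\tau=\hat g^\tau+\tau^{-1}\na d\f^\tau$, and $g^\tau$ satisfies the scale invariant estimates \eqref{universal}. These objects descend to the compact manifold $M_\tau=\Omega/\Psi_\tau^{-1}\Gamma\Psi_\tau$. The sets $\Psi_\tau^{-1}F$ with $\tau\geq1$ all lie in one compact convex set $F'\subset\Omega$, which therefore projects onto every $M_\tau$.

\begin{lemma}\label{lem:C2}
On each compact subset of $[1,4]\times\Omega$ we have $g^\tau-G_t=O(\tau^{-1/3})$ as $\tau\to\infty$, and all derivatives of $g^\tau$ are bounded independently of $\tau$.
\end{lemma}
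\begin{proof}
Fix $(t,z)$ in the compact set and a Euclidean unit vector $\xi$. Let $f(r)$ and $\hat f(r)$ be the values of $g^\tau(\xi,\xi)$ and $\hat g^\tau(\xi,\xi)$ at $(t,z+r\xi)$, for $|r|\leq\tau^{-1/3}$. The function $\hat f$ is uniformly Lipschitz and lies between two positive constants. By \eqref{universal}, $|f'|\leq\sqrt{2n}\,f^{3/2}$, so $f^{-1/2}$ is also uniformly Lipschitz.

We have $f-\hat f=\tau^{-1}\partial_r^2\f^\tau$. Apply \eqref{C0} and the mean value theorem to the second difference of $\f^\tau$ with step $\tau^{-1/3}$. This gives a point $r$ at which $|f(r)-\hat f(r)|\leq C\tau^{-1/3}$. Hence $|f(0)^{-1/2}-\hat f(0)^{-1/2}|\leq C\tau^{-1/3}$, which proves the first claim. The bounds on space derivatives now follow from \eqref{universal}, and those on time derivatives follow from the flow equation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For large $\tau$ we write \eqref{PMA} as a linear equation on $[1,4]\times M_\tau$:
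\begin{equation}\label{linear}
\partial_t\f^\tau=a^{ij}\partial_i\partial_j\f^\tau+\tau E(\tau t),\qquad(a^{ij})=\int_0^1\big((1-r)\hat g^\tau+rg^\tau\big)^{-1}dr.
\end{equation}
By Lemma \ref{lem:C2}, on a fixed convex neighborhood of $F'$ this equation is uniformly parabolic, and all derivatives of its coefficients are uniformly bounded. The term $\tau E(\tau t)$ is $O(\tau^{-1})$, together with all its derivatives.

We obtain the decay of the oscillation from the Harnack inequality, as in \cite{Cao,PT}. Let $\psi$ solve $\partial_t\psi=a^{ij}\partial_i\partial_j\psi$ on $M_\tau$ with $\psi(1)=\f^\tau(1)$. The maximum principle gives $|\psi-\f^\tau|\leq C/\tau$. By the parabolic Harnack inequality \cite{Lie}, every nonnegative solution $f$ of the homogeneous equation satisfies $\max_{F'}f(2)\leq C_0\min_{F'}f(3)$, with $C_0>1$ independent of $\tau$. We apply this to $\psi-\min\psi(1)$ and to $\max\psi(1)-\psi$, and add the results:
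$$\osc\,\psi(1)\leq C_0\big(\osc\,\psi(1)-\osc\,\psi(3)\big).$$
Consequently
$$\osc_M\f(3\tau)\leq(1-C_0^{-1})\,\osc_M\f(\tau)+C/\tau.$$
Iterating and using \eqref{C0}, we find $\delta\in(0,1)$ with $\osc_M\f(\tau)\leq C\tau^{-\delta}$.

By the maximum principle, $\f^\tau$ is then within $C\tau^{-\delta}$ of a constant on $[1,4]\times\Omega$. The interior Schauder estimates for \eqref{linear} give $|\na^j\f^\tau(2)|_G\leq C_j\tau^{-\delta}$ on $F'$ for all $j\geq1$. Since $\Psi_\tau^*(G_\tau/\tau)=G$, this means that for large $t$
\begin{equation}\label{final}
|\na^j\f(t)|_{G_t/t}\leq C_j\,t^{-\delta}\qquad\text{on }M,\quad j\geq1.
\end{equation}
As $G_t/t\leq G$, the same bounds hold for the norms defined by the fixed metric $G$. This proves \eqref{expansion}.

We saw in Section \ref{sec:HE} that $g_\infty$ depends only on $(M,\na)$. The present argument applies, with the same $\eta$, to every initial metric in $[g_0]$. So $\eta=\lim(g(t)-tg_\infty)$ depends only on the class. The expansion of $\tilde g(s)$ follows by putting $t=e^s-1$. \qed

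\subsection{Geometry of the limit}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
(1) Apply $-\na d\log$ to the first equation in \eqref{THE}.

\medskip
(2) By \eqref{final} with $j=2$, we have $(1-C/t)G_t\leq g(t)\leq(1+C/t)G_t$. So it suffices to consider the distance $d_t$ of the metric $g_\infty+t^{-1}\omega$ on $M$. For two points with lifts $(x,y)$ and $(x',y')$, it decreases with $t$ and is bounded below by
$$d_\infty=\inf_{\gamma\in\Gamma}{\rm dist}_{g_\infty}(y,\rho_\gamma y').$$
A path in $D$ from $y$ to $\rho_\gamma y'$ lifts to a path from $(x,y)$ along which $p=B^{-1}x$ is constant, and the lift has the same length. We continue it to $\gamma(x',y')$ by a segment in a fiber, whose length is $O(t^{-1/2})$. Thus $d_t\to d_\infty$ pointwise, and uniformly by Dini's theorem. The metric space associated with the pseudo-distance $d_\infty$ is $(D,g_\infty)/\overline{\rho(\Gamma)}$.

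\medskip
(3) We may assume $m\geq1$. Since $g_{WP}=|B^{-1/2}(dB)B^{-1/2}|^2$, the form $g_{WP}$ vanishes exactly when $B$ is constant, and exactly when $\det B$ is constant. The function $N=|d\phi|^2_{g_\infty}$ is defined on $M$. By \eqref{laplace} and \eqref{block}, the $G$-divergence of the invariant $1$-form $d\phi$ is $m-N/2$. Therefore
\begin{equation}\label{mean}
\int_M(N-2m)\,dV_G=0.
\end{equation}

Suppose that $D$ is a cone with vertex $0$. Then $\rho(\Gamma)$ fixes $0$. Lemma \ref{lem:rigid}, applied to $B(y)$ and $B(\lambda y)$ for $\lambda>0$, shows that $\det B$ is homogeneous of some degree $d$. The uniqueness in Proposition \ref{prop:HE} gives $\phi(\lambda y)=\phi(y)-(2m+d)\log\lambda$. Differentiating, we get $d\phi(y)=-(2m+d)$ and $g_\infty(y,\cdot)=-d\phi$, where $y$ denotes the Euler field. So $N=2m+d$, and $d=0$ by \eqref{mean}.

Conversely, suppose that $\det B$ is constant. We use the gradient estimate for the Cheng-Yau potential (cf. \cite{Fox}). At a point where $\phi_{ij}=\delta_{ij}$, put $Z_{ij}=\phi_{ijl}\phi_l$. Differentiating \eqref{THE} gives
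$$L_{g_\infty}\phi_i=\phi_i,\qquad L_{g_\infty}\phi^{ij}=\phi_{ipq}\phi_{jpq}-\delta_{ij}.$$
Hence $\tr Z=N$ and
$$L_{g_\infty}N=|Z|^2-3N+2m=|Z-2I|^2+N-2m.$$
The maximum principle gives $N\leq2m$. Then \eqref{mean} forces $N=2m$, and so $Z=2I$. The gradient of $\phi$ has derivative $I-Z=-I$, so it equals $y_*-y$ for some $y_*\in\R^m$. This vector field has constant length for a complete metric, so its flow preserves $D$ for all times. Thus $D$ is a cone with vertex $y_*$. For $k=0$ this conclusion is Vey's theorem \cite{Vey}.

\medskip
(4) Take $k=m=2$ and
$$B(y)=\begin{pmatrix}y_2&y_1\\ y_1&1\end{pmatrix},\qquad D=\{B>0\}=\{y_2>y_1^2\}.$$
The matrices $A=\left(\begin{smallmatrix}\lambda&b\\0&1\end{smallmatrix}\right)$ with $\lambda>0$ act affinely on $\Omega=\R^2\times D$ by $(x,B)\mapsto(Ax,ABA^T)$. This action preserves $q=\frac12\langle B^{-1}x,x\rangle$, is simply transitive on $D$, and conjugates $\Phi_c$ to $\Phi_{A^{-T}c}$. So these maps and the $\Phi_c$ generate a group $\mathcal G$ that acts simply transitively on $\Omega$ and preserves the Hessian metric $\na d(q-\log\det B)$.

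The action on $p=B^{-1}x$ identifies $\mathcal G$ with the group of upper triangular $3\times3$ matrices with diagonal $(1,\lambda^{-1},1)$. This is the group ${\rm Sol}^4_1$ of \cite{Wal}. It is the semidirect product of the Heisenberg group with $\R_{>0}$, acting on the Heisenberg algebra $\R^2\oplus\R$ by ${\rm diag}(\lambda,\lambda^{-1},1)$. The number $\lambda_0=(3+\sqrt5)/2$ is an eigenvalue of an element of $SL_2(\mathbb Z)$. So there is a lattice $\mathcal L\subset\R^2$ of covolume one that is invariant under ${\rm diag}(\lambda_0,\lambda_0^{-1})$. Then
$$\Gamma=\exp(\mathcal L\oplus\tfrac12\mathbb Z)\rtimes\lambda_0^{\mathbb Z}$$
is a cocompact lattice in $\mathcal G$, and $M=\Omega/\Gamma$ is a compact Hessian $4$-manifold. The solution of \eqref{THE} is $\phi=\log32-4\log(y_2-y_1^2)$, so $g_{WP}=\frac14g_\infty\neq0$.
\end{proof}

\noindent{\bf Remark.} In the last example the projections of $\mathcal L$ to the coordinate axes are dense. So $\overline{\rho(\Gamma)}$ is transitive on each parabola $\{y_2-y_1^2={\rm const}\}$. The leaves are not compact, and the normalized flow collapses $M$ to a circle, although $g_\infty$ has rank two.

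\end{document}
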